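\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\CC}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\tZ}{\widetilde{\mathcal Z}}
\newcommand{\Ue}{U_{\bar 0}}\newcommand{\Uo}{U_{\bar 1}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sym}{sym}\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\HH}{HH}
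\newenvironment{stm}[1]{\textbf{#1.}\ \itshape}{\par}

\begin{document}

\title[The ghost centre and the even part]
{The ghost centre and the even part of an enveloping superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorelik calculated the anticentre of a Lie superalgebra
$\fg=\fg_0\oplus\fg_1$ and proved, for basic classical $\fg$, that the centre
and the anticentre span the centralizer of the even part of the enveloping
algebra. We describe this centralizer for an arbitrary complex Lie
superalgebra. It equals the ghost centre whenever $d=\dim[\fg_1,\fg_1]$ is at
least two. For finite dimensional $\fg$ the description extends to Hochschild
cohomology in all degrees up to $d-2$, and this bound is optimal for every
$d\geq 1$.

For $d\leq 1$ the centralizer may be larger. We express it through invariants
in the symmetric algebra and list all quasireductive exceptions. This answers
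the two questions at the end of Gorelik's paper.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
An element of the enveloping algebra of a complex finite dimensional Lie
algebra is central exactly when it acts by a scalar on every simple module.
For a Lie superalgebra $\fg=\fg_0\oplus\fg_1$, Schur's lemma applies separately
to the two graded components of a simple module. This leads one to the
centralizer $\cC(\fg)$ of the even part $\Ue$ in the enveloping algebra
$U=U(\fg)$.

The centralizer contains the (super)centre $\cZ(\fg)$ and the anticentre
$\cA(\fg)$. Their sum $\tZ(\fg)$ is the ghost centre of M.~Gorelik~\cite{G}.
She constructed a linear isomorphism $\cZ(\fg_0)\cong\cA(\fg)$ when
$\Lambda^{top}\fg_1$ is a trivial $\fg_0$-module (\cite{G}, 3.3). For basic
classical $\fg$ she also proved, by means of Verma modules and the
Harish-Chandra projection, that $\cC(\fg)=\tZ(\fg)$ (\cite{G}, 4.4.4). Thus for
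these superalgebras
\begin{equation}\label{eqG}
\cC(\fg)\cong\cZ(\fg)\oplus\cZ(\fg_0).
\end{equation}
She asked whether $\cC(\fg)=\tZ(\fg)$ as soon as $\Lambda^{top}\fg_1$ is
trivial, and posed a parallel question about the action on simple modules
(\cite{G}, 5.1 and 5.2).

We show that the relevant invariant is the number $d:=\dim[\fg_1,\fg_1]$.
For every finite dimensional $\fg$ we prove that
\begin{equation}\label{eqmain}
\HH^i(\Ue,U)\cong H^i(\fg,S(\fg))\oplus
H^i(\fg_0,\Lambda^{top}\fg_1\otimes S(\fg_0)),\qquad 0\leq i\leq d-2,
\end{equation}
where $\HH$ denotes Hochschild cohomology; see Theorem~\ref{thmHH}. For each
$d\geq1$ there is an example in which the map giving (\ref{eqmain}) is not
bijective in degree $d-1$.

In degree zero the left hand side of (\ref{eqmain}) is $\cC(\fg)$, and the two
summands are the centre and the anticentre. So $\cC(\fg)=\tZ(\fg)$ for $d\geq2$,
with no condition on $\Lambda^{top}\fg_1$. This equality has an elementary
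proof, which works in any dimension; see Theorem~\ref{thm2}. It covers all
simple Lie superalgebras with $\fg_1\neq0$, including those of strange and
Cartan types.

For $d\leq1$ the equality can fail, and $\gl(1|1)$ is a counterexample for both
questions. The centralizer in the remaining cases is described in
Theorems~\ref{thm0} and~\ref{thm1}.

\subsection{}
Anticentral elements for $\mathfrak{osp}(1|2l)$ were constructed by Arnaudon,
Bauer and Frappat~\cite{ABF} and by Musson~\cite{M}. The centralizer in this
case was determined by Gorelik and Lanzmann~\cite{GL}. Duflo and
Petracci~\cite{DP} gave a formula for the anticentral element corresponding to
$1\in\cZ(\fg_0)$. Sherman~\cite{S} extended Gorelik's isomorphism to
supersymmetric spaces (see also~\cite{RSSS}) and to other twisting
automorphisms, and he considered a $\mathbb Z$-graded variant of the second
question for basic superalgebras of type~I. We know of no earlier description
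of $\cC(\fg)$ for general $\fg$.

The role of codimension two is familiar from Auslander's theorem on skew group
algebras; for its noncommutative form see~\cite{BHZ}. In higher degrees we
follow the method of Buchweitz~\cite{B}, who compared the Hochschild cohomology
of the rings in a Morita context in a range determined by the grade of its
defect. In our situation this grade turns out to be $d$.

\subsection{Content of the paper}
In Section~\ref{sec2} we recall the calculation of the anticentre in the
generality that we need. In Section~\ref{sec3} we describe $\cC(\fg)$ for all
$\fg$. Formula (\ref{eqmain}) is proved in Section~\ref{sec4}. In
Section~\ref{sec5} we classify the quasireductive $\fg$ with
$\cC(\fg)\neq\tZ(\fg)$. Section~\ref{sec6} contains the answers to Gorelik's
questions.

\section{Ghost centre}\label{sec2}

We work over $\CC$, and all modules are $\mathbb Z_2$-graded. Unless otherwise
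stated, $\fg$ is a Lie superalgebra of arbitrary dimension with $\fg_1\neq0$.
Set
$$n:=\dim\fg_1,\qquad d:=\dim[\fg_1,\fg_1].$$
We usually omit $\fg$ from the notation $\cZ(\fg),\cA(\fg),\tZ(\fg),\cC(\fg)$.

\subsection{}
Let $S=S(\fg)=\Lambda\fg_1\otimes S(\fg_0)$ be the symmetric superalgebra, and
let $\gr u\in S$ be the symbol of $u\in U$. The symmetrization $\sym:S\to U$ is
an isomorphism of $\ad\fg$-modules, compatible with homomorphisms of Lie
superalgebras. Given a basis $\{g_i\}$ of a subalgebra of $\fg_0$, we write
$\partial_i$ for the partial derivatives on its symmetric algebra. For a linear
form $\chi$ we put $\partial_\chi:=\sum\chi(g_i)\partial_i$. If $\lambda$ is a
character of a Lie superalgebra, we call a vector $m$ of a module
\emph{$\lambda$-invariant} if $gm=\lambda(g)m$ for all $g$.

The adjoint action $\ad$ and the twisted adjoint action $\ad'$ of $\fg$ on $U$
agree on $\fg_0$. For $x\in\fg_1$ and $u$ of parity $|u|$ they are given by
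$$(\ad x)u=xu-(-1)^{|u|}ux,\qquad(\ad'x)u=xu+(-1)^{|u|}ux.$$
Their invariants are $\cZ$ and $\cA$ respectively. We write $U'$ for $U$ with
the action $\ad'$.

For any associative superalgebra $R$, let $\tZ(R)$ be the span of the elements
which commute with $R_{\bar0}$ and either commute with all of $R_{\bar1}$ or
anticommute with all of $R_{\bar1}$. Passing to homogeneous components, one
sees that $\tZ(U)=\cZ+\cA=\tZ$. The algebra $\Ue$ is generated by $\fg_0$ and
the products $xy$ with $x,y\in\fg_1$. Its centralizer $\cC$ is a graded
subalgebra containing $\tZ$.

\subsection{}\label{ind}
If $x_1,\dots,x_k\in\fg_1$ are linearly independent and $m\in U(\fg_0)$, then
\begin{equation}\label{eqgr}
\gr\bigl((\ad'x_1)\cdots(\ad'x_k)m\bigr)=2^kx_1\cdots x_k\gr m .
\end{equation}
Hence $u\otimes m\mapsto(\ad'u)m$ is an isomorphism (\cite{G}, 3.1.2)
\begin{equation}\label{eqind}
\Ind_{\fg_0}^{\fg}U(\fg_0)\cong U'.
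\end{equation}

Let $n<\infty$ and let $L$ be a $\fg_0$-module. Discarding the terms with fewer
than $n$ odd factors gives a $\fg_0$-map
$\Ind_{\fg_0}^{\fg}L\to\Lambda^n\fg_1\otimes L$. The adjoint $\fg$-map is an
isomorphism
\begin{equation}\label{eqcoind}
\Ind_{\fg_0}^{\fg}L\cong\Coind_{\fg_0}^{\fg}(\Lambda^n\fg_1\otimes L);
\end{equation}
see \cite{BF} and \cite{G}, 3.2.3. Indeed, let $x_J$ be the ordered monomials
in a basis of $\fg_1$, and let $\omega\in\Lambda^n\fg_1$ be the product of all
basis vectors. If $|J|+|J'|\leq n$, then $x_{J'}x_J\otimes m$ is sent to
$\pm\omega\otimes m$ when $J$ and $J'$ are complementary, and to zero
otherwise. So the map is triangular with diagonal entries $\pm1$. Here and
below $\Lambda^n\fg_1$ has the parity of $n$.

\subsection{}\label{anti}
Let $n<\infty$. For $u\in U$ denote by $\tp u$ the component of $\sym^{-1}u$ in
$\Lambda^n\fg_1\otimes S(\fg_0)$. The map $\tp$ commutes with $\fg_0$. The
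following form of Gorelik's theorem is a formal consequence of the known facts
in~\ref{ind}.

\begin{stm}{Proposition}
(i) $H^i(\fg,U')\cong H^i(\fg_0,\Lambda^n\fg_1\otimes S(\fg_0))$ for all $i$.
In particular, $\cA$ has the parity of $n$.

(ii) Let $\lambda$ be a character of $\fg$. Every $\lambda$-invariant of the
$\fg_0$-module $\Lambda^n\fg_1\otimes S(\fg_0)$ is equal to $\tp t$ for some
$\lambda$-invariant $t$ of the $\fg$-module $U'$.
\end{stm}

\begin{proof}
Assertion (i) follows from (\ref{eqind}), (\ref{eqcoind}) and Shapiro's lemma.
For (ii), let $\omega p$ be $\lambda$-invariant with $p$ homogeneous. Apply
(\ref{eqcoind}) and Frobenius reciprocity to $L=\CC\sym p$. This gives a
$\lambda$-invariant $t\in\Ind_{\fg_0}^\fg L\subset U'$, and
$\gr t=2^n\omega p$ by (\ref{eqgr}). Then $\omega p-2^{-n}\tp t$ is a
$\lambda$-invariant of smaller degree, and we conclude by induction.
\end{proof}

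\section{Centralizer $\cC(\fg)$}\label{sec3}

\subsection{}
We begin with a criterion for membership in the ghost centre and with some
facts about small values of $d$.

\subsubsection{}\label{crit}
\begin{stm}{Lemma}
Let $R$ be an associative superalgebra, let $x\in R_{\bar1}$ be a non-zero
divisor, and let $a\in R$ commute with $R_{\bar0}$. Then $a\in\tZ(R)$ if and
only if $xax\in x^2R$. If $xax=x^2a'$, then $a'$ commutes with $R_{\bar0}$, the
element $a+a'$ commutes with $R_{\bar1}$, and $a-a'$ anticommutes with
$R_{\bar1}$.
\end{stm}

\begin{proof}
The condition is clearly necessary. Suppose that $xax=x^2a'$, so that $ax=xa'$.
For odd $y$ one has $xa'y=axy=xya$, whence $a'y=ya$. In particular $a'x=xa$.
Next, $ya'x=yxa=ayx$ gives $ya'=ay$. For even $b$ the element $bx$ is odd, so
$a'bx=bxa=ba'x$ and $a'b=ba'$. This proves the last assertion, which implies
that $a\in\tZ(R)$.
\end{proof}

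\subsubsection{}\label{low}
Let $d=0$. Then $U$ is $\mathbb Z$-graded by the subspaces
$$U^k:=\Lambda^k\fg_1\cdot U(\fg_0)=\sym(\Lambda^k\fg_1\otimes S(\fg_0)),$$
and $\cC$ is a $\mathbb Z$-graded subalgebra. The isomorphism (\ref{eqind})
identifies $U^k$ with $\Lambda^k\fg_1\otimes U(\fg_0)$, and $\ad'x$ with
exterior multiplication by $x\in\fg_1$. Therefore the common kernel of the
operators $\ad'x$ is $U^n$, which is read as zero for $n=\infty$. It follows
that $\cA\subset(U^n)^{\fg_0}\subset\cZ$, and so $\tZ=\cZ$.

\begin{stm}{Lemma}
If $d=0$ and $k+3\leq n$, then $\cC\cap U^k\subset\cZ$.
\end{stm}

\begin{proof}
For homogeneous $a$ and $x,y\in\fg_1$ one has
$$(\ad'x)(\ad y)a=xya+ayx-(-1)^{|a|}(xay+yax).$$
If $a\in\cC\cap U^k$, this expression is symmetric in $x,y$. Hence, for
$w\in\fg_1$, the expression $(\ad'w)(\ad'x)(\ad y)a$ is symmetric in $x,y$ and
skew in $w,x$. A trilinear map with these symmetries is zero. Since
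$(\ad y)a\in U^{k+1}$ and $k+2<n$, the above description of the common kernel,
applied twice, gives $(\ad y)a=0$.
\end{proof}

\subsubsection{}\label{not1}
Let $d=1$. Write $[x,y]=(x|y)z$ for $x,y\in\fg_1$, where $z\in\fg_0$ and
$(\cdot|\cdot)$ is a non-zero symmetric form. The identity $[[x,x],x]=0$ shows
that $z$ commutes with all non-isotropic vectors, and these span $\fg_1$. Also
$\CC z$ is $\fg_0$-stable. Thus $[g,z]=\lambda(g)z$ for a character $\lambda$
of $\fg$, and $z$ is a normal non-zero divisor of $U$.

Denote by $u\mapsto\bar u$ the projection onto $\bar U:=U/zU=U(\fg/\CC z)$.
The results of~\ref{low} apply to $\bar U$.

\subsection{}\label{thm2}
\begin{stm}{Theorem}
If $d\geq2$ or $n=\infty$, then $\cC(\fg)=\tZ(\fg)$. More precisely,
$\cC(\fg)=\cZ(\fg)$ for $n=\infty$, while for $d\geq2$ and $n<\infty$ one has
$$\cC(\fg)=\cZ(\fg)\oplus\cA(\fg)\cong
S(\fg)^{\fg}\oplus(\Lambda^n\fg_1\otimes S(\fg_0))^{\fg_0}.$$
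\end{stm}

\begin{proof}
Let $a\in\cC$ be homogeneous. Assume first that $d\geq2$. The squares of
elements of $\fg_1$ span $[\fg_1,\fg_1]$, so there are $x,y\in\fg_1$ such that
$g:=x^2$ and $h:=y^2$ are linearly independent in $\fg_0$. The algebra $S$ is
free over $\CC[g,h]$. Hence $g$ and $h$, and with them $x$ and $y$, are
non-zero divisors in $U$.

We claim that $uh\in gU$ implies $u\in gU$. Indeed, if $uh=gv$ with $u\neq0$,
then $(\gr u)h=g\gr v$. So $\gr u=g\gr w$ for some $w\in U$. The element $u-gw$
has smaller degree than $u$ and satisfies the same hypothesis. The claim
follows by induction.

Since $a$ commutes with $xy$, one has
$$(xax)h=xa(xy)y=x(xy)ay=g(yay).$$
Therefore $xax\in x^2U$, and $a\in\tZ$ by Lemma~\ref{crit}.

Now let $n=\infty$. For $d=0$ apply Lemma~\ref{low}. For $d=1$ choose
$x\in\fg_1$ with $x^2=z$. By the case $d=0$, the element $\bar a$ is
supercentral in $\bar U$. Hence $\overline{xax}=\pm\bar z\bar a=0$, that is
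$xax\in x^2U$, and Lemma~\ref{crit} applies again.

It remains to identify $\tZ$. For $n=\infty$ one has $\cA=0$ by \cite{G},
3.1.3. For $d\geq1$ one has $\cZ\cap\cA=0$, because this intersection is
annihilated by $\fg_1$, and $\fg_1$ contains a non-zero divisor. Now use
Proposition~\ref{anti}(i).
\end{proof}

\subsubsection{}
\emph{Remark.}
If $d\leq1$, then $\fg$ has a non-zero abelian ideal, namely $\fg_1$ or
$\CC z$. So the theorem applies to every $\fg$ without such ideals.

\subsubsection{}\label{exgl}
\textbf{Example.}
Let $\fg=\gl(1|1)$. It has even generators $h,z$ and odd generators $x,y$, with
non-zero brackets $[h,x]=x$, $[h,y]=-y$, $[x,y]=z$. Here $d=1$ and
$\Lambda^2\fg_1$ is trivial. The algebra $\Ue$ is generated by $h,z,xy$ and is
commutative, so $h\in\cC$. For $w=x+y$ one has $w^2=z$ and
$$whw=zh+z-2xy\notin zU.$$
Hence $h\notin\tZ$.

\subsection{Case $d=0$}
Assume that $n<\infty$. For $g\in\fg_0$ set $\tau(g):=\tr(\ad g|_{\fg_1})$.
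In this subsection we identify the $\fg_0$-modules
$\Lambda\fg_1\otimes S(\fg_0)$ and $U$ by $\eta\otimes p\mapsto\eta\sym p$.
Choose a basis $\{g_i\}$ of $\fg_0$ and put
$$D:=\sum_i(\ad g_i)\otimes\partial_i .$$
If $\fg$ is finite dimensional, put $\tau_0(g):=\tr(\ad g|_{\fg_0})$ and
$\fu:=\ker(\tau-\tau_0)\subset\fg_0$.

\subsubsection{}\label{thm0}
\begin{stm}{Theorem}
If $d=0$ and $n<\infty$, then
$$\cC=\cZ+(U^{n-1})^{\fg_0}+\{a\in(U^{n-2})^{\fg_0}\mid Da=\partial_\tau a\}.$$
For finite dimensional $\fg$ the last summand is
$(\Lambda^{n-2}\fg_1\cdot U(\fu))^{\fg_0}$.
\end{stm}

\begin{proof}
An element lies in $\cC$ if and only if it commutes with $\fg_0$ and
$\Lambda^2\fg_1$. The degrees $k\leq n-3$ and $k=n$ were treated in~\ref{low}.
The space $U^{n-1}$ is annihilated by $\Lambda^2\fg_1$ on both sides. This
leaves the degree $n-2$.

Take $\eta\in\Lambda^{n-2}\fg_1$, $b\in\Lambda^2\fg_1$ and $g\in\fg_0$. Since
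$g$ acts on $\Lambda^n\fg_1$ by $\tau(g)$, in $U[[t]]$ one has
$$\eta e^{tg}b=\eta\,(e^{t\ad g}b)\,e^{tg}
=e^{t\tau(g)}\,b\,(e^{-t\ad g}\eta)\,e^{tg}
=b\cdot e^{\partial_\tau-D}(\eta e^{tg}).$$
The coefficients of the series $\eta e^{tg}$ span $U^{n-2}$. Hence
$ab=b\cdot e^{\partial_\tau-D}(a)$ for all $a\in U^{n-2}$. The pairing of
$\Lambda^2\fg_1$ with $\Lambda^{n-2}\fg_1$ is perfect, so $a$ commutes with
$\Lambda^2\fg_1$ if and only if $e^{\partial_\tau-D}(a)=a$. As
$\partial_\tau-D$ is locally nilpotent, this means that $Da=\partial_\tau a$.

Let $\fg$ be finite dimensional. On $S(\fg_0)$ one has
$$\sum_i\partial_i\circ\ad g_i
=\sum_{i,j}\partial_i\circ[g_i,g_j]\partial_j=-\partial_{\tau_0},$$
because the second order terms cancel by skew-symmetry. For $\fg_0$-invariant
$a$ this gives $0=\sum_i\partial_i((\ad g_i)a)=Da-\partial_{\tau_0}a$. The
condition becomes $\partial_{\tau-\tau_0}a=0$, that is
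$a\in\Lambda^{n-2}\fg_1\otimes S(\fu)$.
\end{proof}

\subsection{Case $d=1$}
Assume that $n<\infty$ and keep the notation of~\ref{not1}. Let $\cZ_\lambda$
and $\cA_\lambda$ be the spaces of $\lambda$-invariants in $U$ for $\ad$ and
$\ad'$ respectively. Set
$$\cF:=\{f\in zS+\Lambda^n\fg_1\otimes S(\fg_0)\mid
(\ad g)f=\lambda(g)f\ \text{ for all }g\in\fg\}.$$

\subsubsection{}\label{thm1}
\begin{stm}{Theorem}
If $d=1$ and $n<\infty$, then
$$z\,\cC=zU\cap(\cZ_\lambda\oplus\cA_\lambda),\qquad
\cC/\tZ\cong\cF/(\cF\cap zS).$$
In particular, $\cC/\tZ$ has the parity of $n$.
\end{stm}

\begin{proof}
Choose $x\in\fg_1$ with $x^2=z$. It annihilates
$\cZ_\lambda\cap\cA_\lambda$, so the sum is direct. The actions $\ad$ and
$\ad'$ extend to the localization $R:=U[z^{-1}]$. For either action, an element
$u\in R$ is invariant if and only if $zu$ is $\lambda$-invariant.

Let $a\in\cC$ be homogeneous. Then $a$ commutes with $R_{\bar0}$. Apply
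Lemma~\ref{crit} to $R$ with $a'=z^{-1}xax$. It expresses $a$ as the sum of an
$\ad$-invariant and an $\ad'$-invariant, both lying in $z^{-1}U$. So
\begin{equation}\label{eqct}
za=c+t,\qquad c\in\cZ_\lambda,\quad t\in\cA_\lambda.
\end{equation}
Conversely, if $a\in U$ satisfies (\ref{eqct}), then $a\in\tZ(R)$ and hence
$a\in\cC$. This proves the first formula.

Define $\kappa:\cC\to\bar U$ by $\kappa(a)=\bar c=-\bar t$. One has
$\kappa(a)=0$ if and only if $z^{-1}c$ and $z^{-1}t$ lie in $U$. So
$\ker\kappa=\tZ$. The element $\bar t$ is killed by $\ad'\fg_1$, and therefore
$\bar c\in\bar U^n$ by~\ref{low}.

Now take any $c\in\cZ_\lambda$ with $\bar c\in\bar U^n$.
Proposition~\ref{anti}(ii) provides $t\in\cA_\lambda$ with $\tp(c+t)=0$. Thus
the component of $\bar c+\bar t$ in $\bar U^n$ is zero. But both $\bar c$ and
$\bar t$ lie in $\bar U^n$. Hence $c+t=za$ for some $a\in\cC$, and
$\kappa(a)=\bar c$.

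We have shown that $\kappa(\cC)$ is the image in $\bar U$ of
$\{c\in\cZ_\lambda\mid\bar c\in\bar U^n\}=\sym\cF$. Since $\sym(zS)=zU$, the
second formula follows.
\end{proof}

\subsubsection{}\label{expl}
Let $N\subset\fg_1$ be the radical of $(\cdot|\cdot)$. We make $\cF$ explicit
when $N$ has a $\fg_0$-stable complement $V$. The change of variables used
below is the one familiar from the Weil algebra; compare~\cite{AM}.

Put $\fl:=\fg_0\cap\ker\lambda$. This ideal acts on $V$ by skew operators.
Choose a basis $\{g_i\}$ of $\fl$ and an orthonormal basis $e_1,\dots,e_r$ of
$V$. Set
$$\nu(g):=\tfrac12\sum_je_j[g,e_j]\in\Lambda^2V\quad(g\in\fl),\qquad
\Omega:=\sum_i\nu(g_i)\partial_i .$$
Then $\Omega$ is a locally nilpotent even derivation of
$S(\fl\oplus\fg_1)[z^{-1}]$, and $\Omega z=0$. For $r=2m$ define the polynomial
$\Pf$ on $\fl$ by $\nu(g)^m/m!=\Pf(g)e_1\cdots e_r$, and write $\Pf(\partial)$
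for the corresponding differential operator. One has
$\Pf(g)^2=\det(\ad g|_V)$.

\begin{stm}{Lemma}
The elements of $S[z^{-1}]$ killed by $\ad V$ are exactly the elements
$e^{\Omega/z}p$ with $p\in S(\fl\oplus N)[z^{-1}]$. Such an element is
$\fg_0$-invariant if and only if $p$ is. Its component of degree $r$ in $V$ is
zero for odd $r$, and is $z^{-m}e_1\cdots e_r\Pf(\partial)p$ for $r=2m$.
\end{stm}

\begin{proof}
An element killed by $\ad V$ is killed by $\ad z=-z\partial_\lambda$, so it
lies in $S(\fl\oplus\fg_1)[z^{-1}]$. For $x\in V$ let $\iota_x$ be the odd
derivation which kills $\fl$ and sends $y\in\fg_1$ to $(x|y)$. By skewness,
$\iota_x\nu(g)=[g,x]$. The automorphism $e^{\Omega/z}$ fixes $\fg_1$ and sends
$g\in\fl$ to $g+\nu(g)/z$. Checking on generators, we obtain
$$(\ad x)\circ e^{\Omega/z}=e^{\Omega/z}\circ z\iota_x .$$
This gives the first assertion. An element killed by $\ad V$ is thus determined
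by its component $p$ of degree zero in $V$. The algebra $\fg_0$ preserves the
space of such elements and the degree in $V$, which gives the second assertion.
The third follows by expanding the exponential.
\end{proof}

\subsubsection{}\label{nondeg}
\begin{stm}{Corollary}
Let $d=1$ and $n<\infty$, and let $(\cdot|\cdot)$ be non-degenerate. Then
$\cC\neq\tZ$ if and only if $n=2m$ and there is $p\in S(\fl)^{\fg_0}$ such that
\begin{equation}\label{eqexc}
\Omega^kp\in z^kS\ \text{ for }0\leq k<m,\qquad\Omega^mp\notin z^mS .
\end{equation}
\end{stm}

\begin{proof}
By Lemma~\ref{expl}, the $\lambda$-invariants of $S[z^{-1}]$ are the elements
$f=z\sum_k\Omega^kp/(k!\,z^k)$ with $p\in S(\fl)[z^{-1}]^{\fg_0}$. The
components of $f$ of degree less than $n$ in $\fg_1$ lie in $zS$ if and only if
$\Omega^kp\in z^kS$ for $2k<n$. In this case the top component lies in $S$: it
vanishes for odd $n$, and for $n=2m$ it is proportional to
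$\Omega(z^{1-m}\Omega^{m-1}p)$. So these conditions describe $\cF$. Now apply
Theorem~\ref{thm1}.
\end{proof}

\section{Hochschild cohomology of $\Ue$}\label{sec4}

In this section $\fg$ is finite dimensional. Denote by
$\fk:=[\fg_1,\fg_1]\oplus\fg_1$ the ideal generated by $\fg_1$, and set
$I:=U\fk=U\fg_1$.

\subsection{}\label{rho}
We regard graded $U$-bimodules as $\fg\times\fg$-modules, with
$(g,g')m=gm-(-1)^{|g'||m|}mg'$. The symbol $\Ext$ without a subscript refers to
this category and includes classes of both parities.

Let $\theta$ be the parity automorphism of $U$, and let $U_\theta$ be the
bimodule $U$ with its right action twisted by $\theta$. The bimodules $U$ and
$U_\theta$ are induced from the trivial modules over the subalgebras
$\{(g,g)\}$ and $\{(g,\theta g)\}$. These subalgebras act on the bimodule $U$ by
$\ad$ and $\ad'$ respectively. Shapiro's lemma and Proposition~\ref{anti} give
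$$\Ext^i(U,U)\cong H^i(\fg,S),\qquad
\Ext^i(U_\theta,U)\cong H^i(\fg_0,\Lambda^n\fg_1\otimes S(\fg_0)).$$

Let $P$ be the bar complex with terms $P_j=U\otimes\Ue^{\otimes j}\otimes U$.
It consists of free bimodules, and $H_j(P)=\Tor_j^{\Ue}(U,U)$. The complex of
bimodule maps from $P$ to $U$ is the Hochschild complex of $\Ue$ with
coefficients in $U$. The formula
$$\mu(u\otimes v):=(uv,\,u\,\theta(v))$$
on $P_0$ defines a map of complexes $\mu:P\to U\oplus U_\theta$. It induces
even maps
$$\rho^i:\ H^i(\fg,S)\oplus H^i(\fg_0,\Lambda^n\fg_1\otimes S(\fg_0))
\longrightarrow\HH^i(\Ue,U).$$
The map $\rho^0$ is the addition map $\cZ\oplus\cA\to\cC$. Denote by $K$ the
cone of $\mu$.

\subsubsection{}\label{cone}
\begin{stm}{Lemma}
One has $H_0(K)\cong U/I$. Every $H_j(K)$ is a finitely generated left
$U$-module, and is annihilated by $\fk$ on both sides.
\end{stm}

\begin{proof}
Write $U\otimes_{\Ue}U=U\oplus(U\otimes_{\Ue}\Uo)$. The map $\mu$ sends the
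first summand isomorphically onto the diagonal. On the second summand it is
$u\otimes v\mapsto(uv,-uv)$. Since $U\Uo=I$, the map $(u,v)\mapsto u-v$
identifies the cokernel $H_0(K)$ with $U/I$. The kernel $H_1(K)$ is the kernel
of the multiplication $\Uo\otimes_{\Ue}\Uo\to\Ue$. For $j\geq1$ one has
$$H_{j+1}(K)=\Tor_j^{\Ue}(U,U)=\Tor_j^{\Ue}(\Uo,\Uo).$$
All these bimodules are purely even. So $\fg_1$, and hence $\fk$, annihilates
them on both sides.

The algebra $U$ is finite over the noetherian subalgebra $U(\fg_0)\subset\Ue$.
Therefore $U$ and $\Ue$ are noetherian, and the left $\Ue$-module $U$ has a
resolution by finitely generated free modules. This gives finite generation.
\end{proof}

\subsubsection{}\label{grade}
\begin{stm}{Lemma}
If $M$ is a bimodule with $\fk M=0$, then $\Ext^i(M,U)=0$ for $i<d$.
If $\fk=\fg$, then $\Ext^i(\CC,U)$ is finite dimensional for every $i$.
\end{stm}

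\begin{proof}
Let $\fk$ act on $U$ by left multiplication. By the PBW theorem,
$U\cong\Ind_{\fk_0}^{\fk}U(\fg_0)$. So (\ref{eqcoind}), applied to $\fk$, gives
$$H^q(\fk,U)\cong H^q(\fk_0,\Lambda^n\fg_1\otimes U(\fg_0)).$$
The coefficient module on the right is free over $U(\fk_0)$, and
$\dim\fk_0=d$. By Poincar\'e duality the cohomology vanishes for $q\neq d$.
For $q=d$ and $\fk=\fg$ it is one-dimensional. The Hochschild--Serre spectral
sequence of the ideal $\fk\times0$ now yields
$$\Ext^i(M,U)\cong\Ext^{i-d}_{(\fg/\fk)\times\fg}\bigl(M,H^d(\fk,U)\bigr).$$
Both assertions follow.
\end{proof}

\subsection{}\label{thmHH}
\begin{stm}{Theorem}
Let $\fg$ be a finite dimensional Lie superalgebra with $\fg_1\neq0$.

(i) The map $\rho^i$ is bijective for $i\leq d-2$ and injective for $i=d-1$.

(ii) If $\fg_0=[\fg_1,\fg_1]$, then $\rho^i$ has finite dimensional kernel and
cokernel for every $i$.

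(iii) If $\fg$ is the product of $d\geq1$ copies of $\gl(1|1)$, then
$\rho^{d-1}$ is not surjective.
\end{stm}

\begin{proof}
The cone gives an exact sequence
$$\Ext^i(K,U)\to\Ext^i(U\oplus U_\theta,U)\xrightarrow{\rho^i}\HH^i(\Ue,U)
\to\Ext^{i+1}(K,U)\to\cdots$$
Consider the first quadrant spectral sequence
$\Ext^p(H_q(K),U)\Rightarrow\Ext^{p+q}(K,U)$. By Lemmas~\ref{cone}
and~\ref{grade}, its terms vanish for $p<d$. Hence $\Ext^i(K,U)=0$ for $i<d$,
which proves (i).

If $\fk=\fg$, then each $H_q(K)$ is a finite sum of trivial bimodules. So all
terms of the spectral sequence are finite dimensional, which proves (ii).

The spectral sequence also shows that $\Ext^d(K,U)=\Ext^d(U/I,U)$. Thus the
cokernel of $\rho^{d-1}$ is the space of classes in $\Ext^d(U/I,U)$ whose
pull-backs along both projections $U\to U/I$ and $U_\theta\to U/I$ vanish. For
$\gl(1|1)$ this space contains a homogeneous class $\xi\neq0$, by
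Example~\ref{exgl}. For a product of $d$ copies, the bimodules $U$, $U_\theta$,
$U/I$ and the two projections are the exterior tensor products of those of the
factors. The K\"unneth formula applies, since these are finitely generated
modules over noetherian algebras. So $\xi^{\otimes d}$ is a non-zero class of
degree $d$ whose two pull-backs vanish. This proves (iii).
\end{proof}

\subsubsection{}
\emph{Remark.}
The even part of $\HH^i(\Ue,U)$ is $\HH^i(\Ue,\Ue)$. So the theorem also
calculates the Hochschild cohomology of the algebra $\Ue$ in degrees up to
$d-2$.

\section{The case of quasireductive Lie superalgebras}\label{sec5}

In this section $\fg$ is quasireductive: it is finite dimensional, $\fg_0$ is
reductive, and $\fg_1$ is a semisimple $\fg_0$-module. Weights are taken with
respect to a Cartan subalgebra $\fh\subset\fg_0$. As before, $\tau$ is the
character of $\Lambda^n\fg_1$. We identify it with its restriction to $\fh$,
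which is the sum of the weights of $\fg_1$.

\subsection{}\label{cov}
\begin{stm}{Lemma}
Let $d=0$, and let $\fa$ be an ideal of $\fg_0$ containing $[\fg_0,\fg_0]$.
The space $(\Lambda^k\fg_1\cdot U(\fa))^{\fg_0}$ lies in $\cZ$ if and only if
$[x,h]\eta=0$ for all $x\in\fg_1$, $h\in\fh\cap\fa$ and
$\eta\in(\Lambda^k\fg_1)^{\fh}$.
\end{stm}

\begin{proof}
Put $E:=\Lambda^k\fg_1$ and $F:=\Hom(\fg_1,\Lambda^{k+1}\fg_1)$. For $g\in\fa$
define $\sigma(g):E\to F$ by $(\sigma(g)\eta)(x)=[x,g]\eta$. Symmetrization
identifies $\Lambda^k\fg_1\cdot U(\fa)$ with $E\otimes S(\fa)$. The adjoint
action of $\fg_1$ is then given by the $\fg_0$-map
$$\delta=\sum_i\sigma(g_i)\otimes\partial_i:\
E\otimes S(\fa)\to F\otimes S(\fa),$$
where $\{g_i\}$ is a basis of $\fa$. The graded transpose of $\delta$ sends a
polynomial map $\psi:\fa\to F^*$ to the map $g\mapsto\sigma(g)^*\psi(g)$. By
complete reducibility, $\delta$ kills all invariants if and only if its
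transpose kills all equivariant $\psi$.

An equivariant polynomial map on $\fa$ is determined by its values at the
regular elements $h\in\fh\cap\fa$. At such an $h$, the values of the
equivariant maps $\fa\to F^*$ form the whole space $(F^*)^{\fh}$. Indeed, the
centre of $\fg_0$ kills this space; the orbit of $h$ under the simply connected
group with Lie algebra $[\fg_0,\fg_0]$ is closed, with a maximal torus as
stabilizer; and equivariant maps extend from a closed orbit.

So the condition is that $\sigma(h)^*$ vanishes on $(F^*)^{\fh}$ for all
regular $h$, and hence for all $h\in\fh\cap\fa$. As $\sigma(h)$ commutes with
$\fh$, this is equivalent to $\sigma(h)E^{\fh}=0$.
\end{proof}

\subsection{}\label{thmqr}
\begin{stm}{Theorem}
Let $\fg$ be quasireductive. Then $\cC(\fg)\neq\tZ(\fg)$ if and only if one of
the following holds:

(a) $d=0$, $\tau\neq0$, and $\tau$ is a weight of $\fg_1$;

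(b) $d=0$, and $\fg_1$ has weights $\alpha,\beta\notin\CC\tau$ with
$\alpha+\beta=\tau$;

(c) $d=1$, $\tau=0$, and zero is not a weight of $\fg_1/N$, where $N$ is the
radical of $(\cdot|\cdot)$.

In case (c) one has $\cC(\fg)/\tZ(\fg)\cong S(\fg_0/\CC z)^{\fg_0}$.
\end{stm}

\begin{proof}
By Theorem~\ref{thm2} we may assume that $d\leq1$.

Let $d=0$. We use Theorem~\ref{thm0}, in which now $\fu=\ker\tau$. Choose a
basis of $\fg_1$ consisting of weight vectors. A monomial of degree $n-1$ has
weight zero if and only if the omitted vector has weight $\tau$. By
Lemma~\ref{cov} with $\fa=\fg_0$, the space $(U^{n-1})^{\fg_0}$ contains a
non-central element exactly in case (a). A monomial of degree $n-2$ has weight
zero if and only if the two omitted weights $\alpha,\beta$ have sum $\tau$. By
Lemma~\ref{cov} with $\fa=\fu$, there is a non-central element in
$\cC\cap U^{n-2}$ if and only if some such pair does not vanish on
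$\fh\cap\ker\tau$. This is case (b); note that $\alpha\neq\beta$ is automatic
there.

Let $d=1$. The ideal $\CC z$ of $\fg_0$ is central, so $\lambda=0$. Choose a
$\fg_0$-stable complement $V$ to $N$. By Theorem~\ref{thm1}, the quotient
$\cC/\tZ$ is isomorphic to the image of $\cF$ in
$(\Lambda^n\fg_1\otimes S(\fg_0/\CC z))^{\fg_0}$. The latter space is zero if
$\tau\neq0$. If zero is a weight of $V$, then the invariant polynomial
$\det(\ad g|_V)$ vanishes on $\fh$, and hence on $\fg_0$. By Lemma~\ref{expl},
every $f\in\cF$ then has zero top component, so $\cF\subset zS$.

Finally, assume (c). Then $\dim V=2m$, and $\Pf$ is a non-zero invariant
polynomial. The algebra $\fg_0$ acts on $V$ with trace zero, so a basis vector
$\omega_N$ of $\Lambda^{top}N$ is invariant. For $q\in S(\fg_0)^{\fg_0}$ put
$$f:=z^me^{\Omega/z}(\omega_Nq)\in\omega_NS .$$
By Lemma~\ref{expl}, $f$ is killed by $\fg_0$ and by $V$. It is also killed by
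$N$, because $\ad N$ kills $\omega_N$ and maps $S$ into $NS$. Moreover
$$f\equiv e_1\cdots e_{2m}\,\omega_N\Pf(\partial)q\pmod{zS},$$
so $f\in\cF$. The operator $\Pf(\partial)$ is surjective on $S(\fg_0)$, since
its graded transpose is multiplication by $\Pf$. By complete reducibility it
induces a surjection from $S(\fg_0)^{\fg_0}$ onto $S(\fg_0/\CC z)^{\fg_0}$.
This proves the last assertion and completes the classification.
\end{proof}

\section{Questions}\label{sec6}

\subsection{}
Question 5.1 of~\cite{G} asks whether $\cC=\tZ$ when $\Lambda^{top}\fg_1$ is
trivial. By Theorem~\ref{thm2} the answer is positive for $d\geq2$, even
without this assumption. For $d=1$ the superalgebra $\gl(1|1)$ is a
counterexample. For $d=0$, Theorem~\ref{thmqr}(b) gives counterexamples with
$\fg_0$ semisimple, for instance when $\fg_1$ is the adjoint module.

\subsection{}
An element of $U$ acts on a module by a \emph{superconstant} if it acts by a
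scalar on each graded component. Question 5.2 of~\cite{G} concerns the case
where $n$ is even and the graded primitive ideals have zero intersection. It
asks whether $\tZ$ is then the set of elements acting by superconstants on all
simple modules.

\subsubsection{}
\begin{stm}{Corollary}
Let $\fg$ be finite dimensional. Suppose that we are given a family of simple
modules whose annihilators have zero intersection. Let $\cC'$ be the set of
elements of $U$ which act by superconstants on all these modules. Then $\cC'$
is the centre of $\Ue$. Moreover, either $d\geq2$, or $d=1$ and
$(\cdot|\cdot)$ is non-degenerate.

If $n$ is odd, then $\cC'=\cZ$. If $n$ is even, then $\cC'\supset\tZ$, and the
inclusion is strict if and only if $d=1$ and (\ref{eqexc}) has a solution
$p\in S(\fl)^{\fg_0}$.
\end{stm}

\begin{proof}
If $a\in\cC'$, then the odd part of $a$ and the commutators $[a,\Ue]$
annihilate the family, and so they vanish. Conversely, the non-zero graded
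components of a simple module are simple over the countable dimensional algebra
$\Ue$. By Dixmier's form of Schur's lemma, the centre of $\Ue$ acts on them by
scalars. So $\cC'$ is the centre of $\Ue$, that is, the even part of $\cC$.

The hypothesis implies that $U$ has no non-zero nilpotent graded ideal. An odd
element of $\cZ$ has square zero and generates a nilpotent ideal, so $\cZ$ is
even. The ideal $\{x\in\fg_1\mid[x,\fg_1]=0\}$ of $\fg$ also generates a
nilpotent ideal of $U$, and so it is zero. This gives the alternative for $d$.
The rest follows from Theorem~\ref{thm2} and Corollary~\ref{nondeg}, since
$\cA$ and $\cC/\tZ$ have the parity of $n$.
\end{proof}

\subsubsection{}
The exceptional case occurs. In the notation of Example~\ref{exgl}, consider
the simple $\gl(1|1)$-modules given by
$$h\mapsto\operatorname{diag}(s,s-1),\quad z\mapsto c,\quad
x\mapsto cE_{12},\quad y\mapsto E_{21}\qquad(s\in\CC,\ c\neq0).$$
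An element $p_0+p_1x+p_2y+p_3xy$ with $p_i\in\CC[h,z]$ acts by the matrix
$$\begin{pmatrix}p_0(s,c)+cp_3(s,c)&cp_1(s,c)\\
p_2(s-1,c)&p_0(s-1,c)\end{pmatrix}.$$
So the annihilators of these modules have zero intersection. The element $h$ is
central in $\Ue$ and hence acts by a superconstant on every simple module, but
$h\notin\tZ$.

\subsection{}
For simple finite dimensional $\fg$, the kernel and the cokernel of each
$\rho^i$ are finite dimensional by Theorem~\ref{thmHH}. We have not calculated
them outside the range of part (i) of that theorem. What are they for the basic
classical Lie superalgebras?

\begin{thebibliography}{RSSS}

\bibitem[AM]{AM} A.~Alekseev, E.~Meinrenken, \emph{The non-commutative Weil
algebra}, Invent. Math. 139 (2000), 135--172.

\bibitem[ABF]{ABF} D.~Arnaudon, M.~Bauer, L.~Frappat, \emph{On Casimir's
ghost}, Comm. Math. Phys. 187 (1997), 429--439.

\bibitem[BHZ]{BHZ} Y.-H.~Bao, J.-W.~He, J.~J.~Zhang, \emph{Pertinency of Hopf
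actions and quotient categories of Cohen--Macaulay algebras}, J. Noncommut.
Geom. 13 (2019), 667--710.

\bibitem[BF]{BF} A.~D.~Bell, R.~Farnsteiner, \emph{On the theory of Frobenius
extensions and its application to Lie superalgebras}, Trans. Amer. Math. Soc.
335 (1993), 407--424.

\bibitem[B]{B} R.-O.~Buchweitz, \emph{Morita contexts, idempotents, and
Hochschild cohomology, with applications to invariant rings},
arXiv:math/0301347.

\bibitem[DP]{DP} M.~Duflo, E.~Petracci, \emph{Symmetric pairs and Gorelik
elements}, J. Algebra 313 (2007); arXiv:math/0701267.

\bibitem[G]{G} M.~Gorelik, \emph{On the ghost centre of Lie superalgebras},
Ann. Inst. Fourier 50 (2000), 1745--1764. We use the numbering of
arXiv:math/9910114.

\bibitem[GL]{GL} M.~Gorelik, E.~Lanzmann, \emph{The minimal primitive spectrum
of the enveloping algebra of the Lie superalgebra $\mathrm{osp}(1,2l)$},
Adv. Math. 154 (2000), 333--366.

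\bibitem[M]{M} I.~M.~Musson, \emph{On the center of the enveloping algebra of
a classical simple Lie superalgebra}, J. Algebra 193 (1997), 75--101.

\bibitem[RSSS]{RSSS} S.~Reif, S.~Sahi, V.~Serganova, A.~Sherman, \emph{The
Harish-Chandra isomorphism for supersymmetric spaces and ghost distributions},
arXiv:2606.11407.

\bibitem[S]{S} A.~Sherman, \emph{Ghost distributions on supersymmetric spaces
I: Koszul induced superspaces, branching, and the full ghost centre},
arXiv:2101.11285.

\end{thebibliography}

\end{document}
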